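\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\GC}{\mathfrak{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\q}{\mathcal{Q}_{\hbar}}
\newcommand{\Th}{\mathcal{T}_{\hbar}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cin}{C^{\infty}}
\newcommand{\lho}{\lim_{\hbar\to 0}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\enp}{\hfill$\blacksquare$\par\medskip}

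\begin{document}
\title{Strict quantization of coadjoint orbits\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\CO$ be the coadjoint orbit through a highest weight $\lambda$ of a compact
connected Lie group. Berezin quantization sends a function $f$ on $\CO$ to a matrix
$\q(f)$, $\hbar=1/k$, by integrating it against the coherent state projections $P_\xi$
of the representation with highest weight $k\lambda$. A theorem of Landsman says that
this quantization is strict. In particular, $i[\q(f),\q(g)]/\hbar-\q(\{f,g\})$ tends
to zero in norm for all smooth $f$ and $g$.

We give a short and elementary proof, valid for regular and singular $\lambda$ alike.
Multiplying $P_\xi P_\eta$ by a co-ordinate of $\xi-\eta$ has exactly the same effect
as applying $\hbar$ times a fixed vector field. The product and commutator
conditions follow by integration by parts, with errors $O(\hbar)$. No asymptotic
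information about kernels, oscillatory integrals, or dimensions is used.
\end{abstract}

\section{Introduction}
Our purpose is to reduce the main theorem of Landsman's paper \cite[Theorem 2]{Lan} to
calculus and the first properties of a highest weight vector. The theorem asserts that
the Berezin quantization \cite{Ber} of an integral coadjoint orbit of a compact connected
Lie group is strict, in a $C^*$-algebraic sense originating with Rieffel \cite{Rie}.
The difficult part is Dirac's condition on commutators, which has to hold in operator norm
and for all smooth functions. Because it contains a factor $1/\hbar$, it does not follow
from the polynomial case by uniform approximation.

Earlier work is of three kinds. Firstly, the proof in \cite{Lan} expands an integral over
the orbit by steepest descent, and then has to control the remainder uniformly over all
unit vectors. It also uses a product formula for highest weight matrix elements, and a
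concentration theorem of Duffield \cite{Duf} which continues the work of Lieb \cite{Lie}
and Simon \cite{Sim}.

Secondly, the Borel--Weil theorem makes the required estimates a special case of those of
Bordemann, Meinrenken, and Schlichenmaier \cite{BMS} for compact K\"ahler manifolds.
These rest on the Toeplitz calculus of Boutet de Monvel and Guillemin. Later proofs and
refinements \cite{MM,BMMP,CP} start from the asymptotics of the Bergman kernel.

Thirdly, there are treatments by representation theory. Karabegov \cite{Kar} proves the
correspondence principle for symbol algebras built from spherical Harish-Chandra modules.
Hawkins \cite{Haw} constructs the continuous field from generators and relations, and
studies products of quantized functions by a Gaussian approximation. Aschieri, Ruba, and
Solovej \cite{ARS} obtain product expansions with optimal remainders when the orbit is a
complex projective space.

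The proof below combines three known ideas. The first is that a Lie algebra acts on coherent
state projections by first-order differential operators. This is the `$D$-algebra' of
quantum optics \cite{GBN}; it is closely related to the symbol calculus of \cite{Kar} and
to Tuynman's formula \cite{Tuy}. The second is to divide an amplitude that vanishes on the
diagonal by $\xi-\eta$ and to integrate by parts, as one does for pseudodifferential
operators, or for the negligible amplitudes of \cite{BBS}. The third, familiar from
double operator integrals \cite{BS}, is to bound an operator by separating the variables
of its amplitude in a Fourier series.

What we have not found in the literature is the
observation that together they give an \emph{exact} recursion for products of Berezin
operators, eq.\ (\ref{rec}), whose remainder is bounded for trivial reasons. One step of the
recursion gives the product condition, and two steps give Dirac's condition. This replaces
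all the asymptotic analysis mentioned above, and none of the quoted results is used.
The argument does depend on homogeneity, and it does not aim at the sharp regularity
assumptions of \cite{CP,ARS}.

Section 2 recalls what has to be proved and reduces it to three limits. Section 3 contains
the two norm bounds we need; no group is involved at that stage. Section 4 introduces the
coherent states of an orbit and derives their differential equation. In section 5 we show
that they concentrate as $\hbar\to0$, and then prove strictness.

\section{On strict quantization}
Let $I=\{0\}\cup\{1/k\mid k=1,2,\ldots\}\subset\R$, and let $S$ be a compact symplectic
manifold. In this setting Definitions 1 and 2 of \cite{Lan} amount to the following.

\begin{Definition}\label{def}
A continuous field of $C^*$-algebras over $I$ with fibres $\A_\hbar$ is a $C^*$-subalgebra
$\GC$ of the algebra of bounded families $A=(A_\hbar)_{\hbar\in I}$, $A_\hbar\in\A_\hbar$,
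with the supremum norm, such that each evaluation map $\GC\to\A_\hbar$ is onto, $\GC$ is
stable under multiplication by $C(I)$, and $\hbar\mapsto\|A_\hbar\|$ is continuous for each
$A\in\GC$.

A strict quantization of $S$ is such a field with $\A_0=C(S)$, together with a linear
$*$-preserving map $f\mapsto\CQ(f)=(\q(f))_{\hbar\in I}$ from $\cin(S)$ to $\GC$, for which
$\CQ_0(f)=f$ and
\begin{equation}\label{dirac}
\lho\Big\|\frac{i}{\hbar}[\q(f),\q(g)]-\q(\{f,g\})\Big\|=0 .
\end{equation}
\end{Definition}

The construction of the field is routine (cf.\ \cite[Proposition 1]{Lan} and \cite{Haw}).

\begin{Proposition}\label{field}
Let $\q:C(S)\to\A_\hbar$, $\hbar\in I$, be linear $*$-preserving contractions into
$C^*$-algebras, where $\CQ_0$ is the identity map of $C(S)$. Suppose that all
$f,g\in\cin(S)$ satisfy (\ref{dirac}) and
\begin{gather}
\lho\|\q(f)\q(g)-\q(fg)\|=0,\label{prod}\\
\lho\|\q(f)\|=\|f\|_\infty.\label{norm}
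\end{gather}
Then exactly one continuous field with fibres $\A_\hbar$ contains $\CQ(f)$ for every
$f\in\cin(S)$, and with this field $\CQ$ is a strict quantization.
\end{Proposition}

Since the $\q$ are contractions, (\ref{prod}) and (\ref{norm}) extend to $f,g\in C(S)$.
Let $\GC$ consist of the bounded families with $\lho\|A_\hbar-\q(A_0)\|=0$. This is a closed
self-adjoint subspace, stable under $C(I)$. It is an algebra by (\ref{prod}), and its norm
functions are continuous by (\ref{norm}). It is the closed span of the $\CQ(f)$ and of the
families supported at a single point $1/k$, so the evaluation maps are onto.

Any other such field $\GC'$ contains these spanning elements, because the points $1/k$ are
isolated; hence $\GC\subseteq\GC'$. If $A\in\GC'$, then $A-\CQ(A_0)\in\GC'$ vanishes at $0$.
Its norm therefore tends to zero, which means that $A\in\GC$. \enp

\section{Single and double Berezin integrals}
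Let $S$ be a compact submanifold of $\R^n$ with a probability measure $d\xi$. Suppose that
$\xi\mapsto P_\xi$ is a continuous family of orthogonal projections on a finite-dimensional
Hilbert space, and that for some $c>0$
\begin{equation}\label{res}
c\int_S d\xi\,P_\xi=1 .
\end{equation}
For $f\in C(S)$ and $F\in C(S\times S)$ put
\begin{equation}\label{QT}
Q(f)=c\int_S d\xi\,f(\xi)P_\xi,\qquad
T(F)=c^2\int_{S\times S}d\xi\,d\eta\,F(\xi,\eta)P_\xi P_\eta .
\end{equation}
The map $Q$ is positive, unital, and $*$-preserving. Writing
$(f\otimes g)(\xi,\eta)=f(\xi)g(\eta)$, we have
\begin{equation}\label{tensor}
T(f\otimes g)=Q(f)Q(g),\qquad T(1\otimes g)=Q(g).
\end{equation}

\begin{Lemma}\label{bounds}
One has $\|Q(f)\|\le\|f\|_\infty$. For each $F\in\cin(S\times S)$ there is a constant $C_F$,
independent of the Hilbert space, of the projections, and of $c$, such that $\|T(F)\|\le C_F$.
\end{Lemma}

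By (\ref{res}) one has $c\int d\xi\,\|P_\xi\Phi\|^2=\|\Phi\|^2$ for every vector $\Phi$. Hence the
Cauchy--Schwarz inequality gives
\[
|(\Phi,Q(f)\Omega)|\le\|f\|_\infty\;c\int_S d\xi\,\|P_\xi\Phi\|\,\|P_\xi\Omega\|
\le\|f\|_\infty\|\Phi\|\,\|\Omega\| .
\]
Next, extend $F$ to a smooth function with compact support inside a cube in
$\R^n\times\R^n$. Its Fourier series on that cube reads $F=\sum a_{lm}\,e_l\otimes e_m$, where
the $e_l$ are exponentials of modulus one and $\sum|a_{lm}|<\infty$. By (\ref{tensor}) and the
first claim we may take $C_F=\sum|a_{lm}|$. \enp

\section{Coadjoint orbits and their coherent states}
Let $G$ be a compact connected Lie group, and give its Lie algebra $\g$, and hence $\g^*$, an
invariant inner product. A maximal torus and a choice of positive roots determine a
decomposition $\g_\C=\gn_-\oplus\gt_\C\oplus\gn_+$. Complex conjugation relative to $\g$
interchanges $\gn_+$ and $\gn_-$. Fix a dominant weight $\lambda\in\gt^*$ of $G$, extend it by zero on
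$\gt^\perp$, and let $\CO=\Co(G)\lambda\subset\g^*$ be its coadjoint orbit. The orbits of this
form are the integral ones. We write $d\xi$ for the invariant probability measure on $\CO$.

For $X\in\g$ let $v_X$ be the vector field on $\CO$ with flow $\Co(\exp tX)$; we extend
$X\mapsto v_X$ complex-linearly to $\g_\C$. An orthonormal basis $X_1,\ldots,X_n$ of $\g$
gives co-ordinates $\xi_a=\xi(X_a)$ on $\g^*$, with partial derivatives $\partial_a$. With
the sign used in \cite[section 4]{Lan}, the Poisson bracket on $\CO$ is
\begin{equation}\label{pb}
\{f,g\}(\xi)=-\xi([df_\xi,dg_\xi])=\sum_a\partial_af(\xi)\,(v_{X_a}g)(\xi),
\end{equation}
where $f$ and $g$ have been extended smoothly to $\g^*$ in any way.

Let $\hbar=1/k$, and let $U=U_{k\lambda}$ be the irreducible unitary representation with highest
weight $k\lambda$, on the space $\CV_{k\lambda}$. We use the following textbook facts
\cite[Ch.\ V]{Kna}. Every weight $\mu$ of $U$ satisfies $|\mu|\le k|\lambda|$, and the weight
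space of $k\lambda$ is spanned by one unit vector $\Psi$, for which
\begin{equation}\label{hw}
dU(H)\Psi=-ik\lambda(H)\Psi\quad(H\in\gt),\qquad dU(\gn_+)\Psi=0 .
\end{equation}
For $X\in\g$ we denote the self-adjoint operator $i\hbar\,dU(X)$ by $\hat X$.

Let $H\in\gt$ be dual to $\lambda$. Then $\hat H$ acts on the weight space of $\mu$ by the
scalar $(\mu,\lambda)/k$, which equals $|\lambda|^2$ only if $\mu=k\lambda$. So the projection
$P_\lambda$ onto $\C\Psi$ is a spectral projection of $\hat H$, and commutes with $U(x)$ whenever
$x$ fixes $\lambda$. Consequently
\[
P_{\Co(x)\lambda}=U(x)P_\lambda U(x)^*
\]
is a well-defined smooth family of projections on $\CO$. These are the coherent states of
Perelomov \cite{Per}; their dependence on $k$ is suppressed in the notation. By construction,
\begin{equation}\label{equi}
v_XP=[dU(X),P]\qquad(X\in\g_\C).
\end{equation}
By Schur's lemma $\int d\xi\,P_\xi$ is a scalar, and its trace is $1$. Thus (\ref{res}) holds with
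$S=\CO$ and $c=\dim\CV_{k\lambda}$.

\begin{Definition}
For $\hbar=1/k$ let $\A_\hbar=\End(\CV_{k\lambda})$, and let $\q$ and $\Th$ be the maps $Q$ and $T$
of (\ref{QT}) formed with these coherent states. The family $\q$ is the Berezin quantization
of $\CO$.
\end{Definition}

This is the map called $\CQ^B_{1/k}$ in \cite{Lan}. The next lemma is a global form of the
$D$-algebra relations. Its point is that the vector field does not depend on $k$.

\begin{Lemma}\label{key}
For each $X\in\g$ there is a smooth complex vector field $Z_X$ on $\CO$, the same for all $k$,
such that
\begin{gather}
Z_X-\overline{Z}_X=iv_X,\label{imag}\\
\hat XP_\xi=\xi(X)P_\xi+\hbar\,(Z_XP)_\xi,\label{left}\\
P_\xi\hat X=\xi(X)P_\xi+\hbar\,(\overline{Z}_XP)_\xi.\label{right}
\end{gather}
\end{Lemma}

Write $\xi=\Co(x)\lambda$, and split $X=X_-+X_0+X_+$ with $X_\pm\in\Ad(x)\gn_\pm$ and
$X_0\in\Ad(x)\gt$. Then $\overline{X_-}=X_+$ and $v_{X_0}(\xi)=0$. Eq.\ (\ref{hw}) gives
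$dU(X_0)P_\xi=-ik\xi(X)P_\xi$ and $dU(X_+)P_\xi=0$. The adjoint of the last equation is
$P_\xi\,dU(X_-)=0$. Therefore
\[
dU(X)P_\xi=-ik\xi(X)P_\xi+[dU(X_-),P_\xi].
\]
In view of (\ref{equi}), the complex tangent vector $Z_X(\xi)=iv_{X_-}(\xi)$ satisfies (\ref{left}) at
$\xi$, for every $k$. Its conjugate is $-iv_{X_+}(\xi)$, so it satisfies (\ref{imag}) as well.

Locally one can choose $x$ as a smooth function of $\xi$, which gives smooth local solutions of
(\ref{imag}) and (\ref{left}). Convex combinations of solutions are solutions, so a partition
of unity produces a global one. Finally, (\ref{right}) is the adjoint of (\ref{left}). \enp

\section{Strictness of the Berezin quantization}
For a complex vector field $Z$ on $\CO$ or on $\CO\times\CO$, put
$Z^tf=-Zf-(\operatorname{div}Z)f$, the divergence being taken with respect to $d\xi$ or
$d\xi\,d\eta$. Integration by parts on these closed manifolds reads $\int f\,Zh=\int(Z^tf)\,h$,
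also for matrix-valued $h$. The symbol $O(\hbar^j)$ stands for a quantity of norm at most
$C\hbar^j$, where $C$ may depend on the functions involved, but not on $k$.

We begin with the consequences of Lemma \ref{key} for single integrals.

\begin{Theorem}\label{conc}
For all $f\in C(\CO)$ and $\eta\in\CO$ one has
\begin{equation}\label{berezin}
\lho\Tr(P_\eta\q(f))=f(\eta),\qquad\lho\|\q(f)\|=\|f\|_\infty .
\end{equation}
Moreover, $\q$ maps $\cin(\CO)$ onto $\A_\hbar$ for every $\hbar=1/k$.
\end{Theorem}

Integrating (\ref{left}) against a smooth function $f$ gives
\begin{equation}\label{single}
\hat X_a\q(f)=\q(\xi_af+\hbar Z_{X_a}^tf).
\end{equation}
Thus $\q(\cin(\CO))$ is stable under left multiplication by the $\hat X_a$, and it contains $1$.
Since $G$ is connected, the $\hat X_a$ act irreducibly, so by Burnside's theorem they generate
$\A_\hbar$ as a unital algebra. This proves the last claim.

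The functional $m_\hbar(f)=\Tr(P_\eta\q(f))$ is a probability measure on $\CO$. Since $\Tr P$ is
constant, the trace of (\ref{left}) is $\Tr(P_\eta\hat X_a)=\eta_a$. Hence (\ref{single}) with
$f=1$ shows that $m_\hbar(\xi_a)=\eta_a+O(\hbar)$. Now $\CO$ lies on a sphere about the origin, so that
$|\xi-\eta|^2=2\sum_a\eta_a(\eta_a-\xi_a)$ on $\CO$. It follows that
$m_\hbar(|\xi-\eta|^2)=O(\hbar)$. By Chebyshev's inequality the mass of $m_\hbar$ outside any
neighbourhood of $\eta$ tends to zero, which is the first limit in (\ref{berezin}). The second
follows from $|m_\hbar(f)|\le\|\q(f)\|\le\|f\|_\infty$, on choosing $\eta$ where $|f|$ is
maximal. \enp

Eq.\ (\ref{res}) and the first limit in (\ref{berezin}) are the two analytic conditions for a
pure state quantization in \cite[Theorem 1]{Lan}. Passing from single to double integrals, we
obtain the main theorem.

\begin{Theorem}[Landsman]\label{main}
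For every compact connected Lie group $G$ and every dominant weight $\lambda$, the maps $\q$,
with $\CQ_0(f)=f$, form a strict quantization of $\CO$ on $\cin(\CO)$. In fact, all
$f,g\in\cin(\CO)$ satisfy
\begin{align}
\q(f)\q(g)&=\q(fg)+O(\hbar),\label{prodrate}\\
\frac{i}{\hbar}[\q(f),\q(g)]&=\q(\{f,g\})+O(\hbar).\label{diracrate}
\end{align}
\end{Theorem}

By Proposition \ref{field}, Lemma \ref{bounds}, and Theorem \ref{conc}, only (\ref{prodrate})
and (\ref{diracrate}) remain to be proved. Abbreviate $Z_a=Z_{X_a}$. Computing
$P_\xi\hat X_aP_\eta$ once by (\ref{left}) and once by (\ref{right}), we find
\begin{equation}\label{two}
(\xi_a-\eta_a)P_\xi P_\eta=\hbar\,W_a(P_\xi P_\eta),\qquad
W_a=Z_a^{(\eta)}-\overline{Z}_a^{(\xi)} .
\end{equation}
The superscripts indicate the variable that is differentiated, so $W_a$ is a vector field on
$\CO\times\CO$ which does not depend on $k$.

Let $F\in\cin(\CO\times\CO)$, and put $F^\Delta(\eta)=F(\eta,\eta)$. Extend $F$ smoothly to
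$\g^*\times\g^*$. Then
\[
F(\xi,\eta)=F^\Delta(\eta)+\sum_a(\xi_a-\eta_a)F_a(\xi,\eta),\qquad
F_a(\xi,\eta)=\int_0^1dt\,(\partial_aF)(\eta+t(\xi-\eta),\eta),
\]
where $\partial_a$ acts on the first argument. Apply $\Th$. Using (\ref{tensor}) in the first
term, and (\ref{two}) followed by an integration by parts in the others, we arrive at the exact
identity
\begin{equation}\label{rec}
\Th(F)=\q(F^\Delta)+\hbar\,\Th(F'),\qquad F'=\sum_aW_a^tF_a .
\end{equation}
The function $F'$ is smooth and independent of $k$. Hence Lemma \ref{bounds} shows that for every
smooth $F$
\begin{equation}\label{diag}
\Th(F)=\q(F^\Delta)+O(\hbar).
\end{equation}
For $F=f\otimes g$ this is (\ref{prodrate}).

To get the next order, keep $F=f\otimes g$, extended as a product. Then
$F_a(\xi,\eta)=f_a(\xi,\eta)g(\eta)$, where $f_a$ does not involve $g$ and
$f_a^\Delta=\partial_af$. By the Leibniz rule,
\[
(F')^\Delta=ug-\sum_a\partial_af\,Z_ag,
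\]
where $u=\sum_a(W_a^tf_a)^\Delta$ depends neither on $g$ nor on $k$. Applying (\ref{diag}) to the
term $\Th(F')$ in (\ref{rec}) therefore gives
\[
\q(f)\q(g)=\q(fg)+\hbar\,\q\Big(ug-\sum_a\partial_af\,Z_ag\Big)+O(\hbar^2).
\]
For $g=1$ this says that $\q(u)=O(\hbar)$, so $u=0$ by Theorem \ref{conc}. Thus
\begin{equation}\label{first}
\q(f)\q(g)=\q(fg)-\hbar\,\q\Big(\sum_a\partial_af\,Z_ag\Big)+O(\hbar^2).
\end{equation}

By bilinearity it suffices to prove (\ref{diracrate}) for real $f$ and $g$, with real extensions.
The adjoint of (\ref{first}) is then the same formula for $\q(g)\q(f)$, with $\overline{Z}_a$ in
place of $Z_a$. Subtracting, and using (\ref{imag}) and (\ref{pb}), we conclude that
\[
[\q(f),\q(g)]=-\hbar\,\q\Big(\sum_a\partial_af\,(Z_a-\overline{Z}_a)g\Big)+O(\hbar^2)
=-i\hbar\,\q(\{f,g\})+O(\hbar^2).
\]
This is (\ref{diracrate}). \enp

We close by noting that the recursion (\ref{rec}) may be continued. With $F^{(0)}=f\otimes g$ and
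$F^{(j+1)}=(F^{(j)})'$, it yields
\[
\q(f)\q(g)=\sum_{j=0}^{N-1}\hbar^j\,\q\big((F^{(j)})^\Delta\big)+O(\hbar^N)
\]
for every $N$. So the existence of a complete norm-asymptotic expansion of the product, known
from the general K\"ahler theory (see \cite{MM}), requires no further argument on a coadjoint
orbit.

\end{document}
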